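# Probing the thermal behavior of the model Λ₀ + 3βH² without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the approach to thermal equilibrium of dark matter and a decaying vacuum, $\Lambda=\Lambda_0+3\beta H^2$, with no assumption of homogeneity or isotropy. The thermodynamic boundary is the apparent horizon on an observer's past light cones. For $|\beta|<1$, and for any universe that approaches de Sitter space at some exponential rate, we obtain the leading late-time behavior of the entropy and of all its time derivatives. The horizon entropy is eventually increasing and concave for every comoving observer. With the matter at the horizon temperature, the total entropy obeys the generalized second law and the convexity condition at late times if and only if $\beta\ge0$. The criterion extends to general running laws and to the interaction $Q=3bH\rho$. For $-1/3<\beta<1$, we prove that the hypotheses hold for all sufficiently small nonlinear perturbations of the flat model in an analytic norm. For $\beta\ge0$ these universes obey the second law from the matter era onwards.

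## 1 Introduction

A vacuum energy that runs with the expansion rate is one of the simplest alternatives to a cosmological constant [1,2]. One test of such a model is thermodynamic. The entropy $S$ of the horizon and its contents should obey the generalized second law (GSL), $\dot S\ge0$. Near the end of the evolution it should also obey the convexity condition $\ddot S<0$, as an ordinary macroscopic system does [3].

Jayadevan, Mukesh, Shaima Akbar and Mathew [4] applied this test to $\Lambda=\Lambda_0+3\beta H^2$ in a flat FLRW universe. They reported that both conditions hold at their best fit $\beta=-0.010$, and that the final de Sitter state is stable. Running vacua with an inflationary term were treated in [5,6] and in detail by Solà and Yu [7]. The GSL has also been used to restrict the running parameter [8] and, recently, general dark energy models [9]. All these works assume the FLRW metric.

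Outside that setting, horizon entropy has been examined in special exact solutions, such as the Lemaître–Tolman–Bondi [10] and Stephani [11] models. The closest general result is the area law of Bousso and Engelhardt [12], which needs no symmetry. It gives the sign of the first derivative of the horizon area. It does not give the second derivative or the rate of approach to equilibrium, and it does not include the matter entropy.

Here we determine all of these at late times without symmetry. The difficulty is that the entropy deficit is of the order of the matter density, which decays like $a^{-3(1-\beta)}$. Spatial curvature decays only like $a^{-2}$, and we allow metric perturbations that decay more slowly still. We show that these larger terms drop out of the entropy. To our knowledge, convexity has not previously been established for a general inhomogeneous universe, even for constant $\Lambda$.

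Section 2 sets up the model and corrects the conclusion of [4] for $\beta<0$. Section 3 determines the horizon, and Section 4 the entropy. Section 5 constructs inhomogeneous solutions to which the results apply.

## 2 Background evolution of the model

Let $\Lambda_0>0$ and $\beta<1$. We set $8\pi G=1$ and measure lengths in units of the final Hubble radius, so that $\Lambda_0/(1-\beta)=3$. In a flat FLRW universe with dark matter density $\rho$, the equations $3H^2=\rho+\Lambda$ and $\dot H=-\rho/2$ give

$$H=\coth\frac{pt}{2},\qquad \rho=\frac{p}{\sinh^2(pt/2)},\qquad p=3(1-\beta).\tag{1}$$

The horizon has radius $r=1/H$ and contains the matter energy $U=\frac{4\pi}3r^3\rho$. The entropy used in [4] is defined by

$$dS=dS_h+\frac{dU}{T},\qquad S_h=8\pi^2r^2,\qquad T=\frac1{2\pi r}.\tag{2}$$

With $\Omega_m=\rho/3H^2$ it follows that

$$\frac{dS}{dr}=8\pi^2r\,(3-\beta-\Lambda_0r^2)=8\pi^2r\,(3\Omega_m+2\beta).\tag{3}$$

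The first form agrees with the entropy rate in [4]. Since $r$ increases and $\Omega_m\to0$, the GSL holds at all times only if $\beta\ge0$. For $\beta=-0.010$ it fails once $\Omega_m<1/150$, contrary to the conclusion drawn in [4].

### 2.1 Model with interaction and without symmetry

For a general metric, the field equations and the energy balance are

$$G_{\mu\nu}=\rho\,u_\mu u_\nu-\Lambda g_{\mu\nu},\qquad u(\rho)+\theta\rho=Q\equiv-u(\Lambda),\tag{4}$$

where $\rho>0$, $u$ is the dark matter velocity and $\theta=\nabla_\mu u^\mu$.

A running law $\Lambda=L(3H^2)$ is made covariant by replacing $3H^2$ with $G_{\mu\nu}u^\mu u^\nu=\rho+\Lambda$. Then (4) gives $Q=L'\theta\rho$. For the linear law,

$$\Lambda=3+\alpha\rho,\qquad \alpha=\frac{\beta}{1-\beta},\qquad Q=\beta\theta\rho .\tag{5}$$

Up to a change of parameters, this is the law linear in the Ricci scalar used in [13]. Note that an interaction $Q=3bH\rho$ is compatible with the linear law only if $b=\beta$.

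We use comoving coordinates $(t,y)$ with $u=\partial_t$, and put $x=e^{-t}$. We write $f=O_*(x^j)$ if $f$ and each of its derivatives of any order in $x\partial_x$ and $\partial_y$ are $O(x^j)$. The observer is at $y=0$. For large $t$, for $y$ in a small ball, and for some $0<\delta\le1$, we assume the following.

**(H1)** The metric has the form

$$g=-dt^2+2e^t\omega_i\,dt\,dy^i+e^{2t}\gamma_{ij}\,dy^idy^j,\qquad \omega=O_*(x^\delta),\quad \gamma=\gamma_\infty(y)+O_*(x^\delta),$$

where $\gamma_\infty$ is an arbitrary smooth Riemannian metric.

**(H2)** $Q=(b+O_*(x^\delta))\,\theta\rho$ for a constant $b$ with $|b|<1$.

From now on $p=3(1-b)$, so $0<p<6$. We choose $y$ so that $\gamma_\infty(0)$ is the identity matrix.

Hypothesis (H1) is the cosmic no-hair property, with an arbitrarily slow exponential rate. Given (H1), any smooth running law with $|L'(3)|<1$ satisfies (H2) with $b=L'(3)$. The interaction $Q=b\theta\rho$ satisfies it as well. No assumption is made about the momentum transfer between the dark sectors.

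The local Hubble radius $3/\theta$ is not a suitable boundary in this generality. In a closed FLRW model with $p>2$ it eventually shrinks, because curvature dominates over matter. We use instead the light-cone construction described in [12].

Consider the past light cone of the observer at proper time $\tau$. Along each ray, take the point where the angular diameter distance $d_A$ reaches its first maximum. These points form the apparent horizon $\Sigma_\tau$, with area

$$A(\tau)=\int_{S^2}d_{A,\max}^2\,d\Omega\equiv4\pi r^2 .$$

One null expansion of $\Sigma_\tau$ vanishes, so its Hawking energy [14,15] is $r/2G=4\pi r$. Subtracting the vacuum part gives the matter energy

$$U=4\pi r-\frac{4\pi}{3}r^3\langle\Lambda\rangle,\tag{6}$$

where $\langle\cdot\rangle$ is the area average over $\Sigma_\tau$. We define $S$ by (2) with these $r$ and $U$.

In flat FLRW, $\Sigma_\tau$ is the Hubble sphere at the time $t$ fixed by $\int_t^\tau dt'/a=1/(aH)$, and $dt/d\tau>0$. Thus $S$ reduces exactly to the entropy of [4].

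## 3 Evolution of the apparent horizon

### 3.1 Density and curvature

Put $\bar g=x^2g=-dx^2-2\omega_i\,dx\,dy^i+\gamma_{ij}dy^idy^j$. Applying the Gram–Schmidt procedure to $(-\partial_x,\partial_{y^i})$ gives a $\bar g$-orthonormal frame

$$\bar e_0=-\partial_x,\qquad \bar e_i=O_*(1)\,\partial_y+O_*(x^\delta)\,\partial_x .$$

Its connection coefficients $\bar\Gamma$ are $O_*(x^{\delta-1})$. The frame $e_a=x\bar e_a$ is $g$-orthonormal, with $e_0=u$ and connection coefficients $O_*(1)$. Physical tensors are measured in this frame.

The curvature of $\bar g$ is $O_*(x^{\delta-2})$, so the curvature of $g$ equals that of de Sitter space up to $O_*(x^\delta)$. In particular $\Lambda\to3$. Also $\theta=3+O_*(x^\delta)$.

By (4) and (H2), $\partial_t\ln\rho=-p+O_*(x^\delta)$. Integrating this equation and $\partial_t\Lambda=-Q$ gives

$$\rho=\rho_\infty(y)\,x^p\,(1+O_*(x^\delta)),\qquad \Lambda-3=\frac{b}{1-b}\,\rho+O_*(x^{p+\delta}),\tag{7}$$

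with $\rho_\infty$ smooth and positive. We write $\rho_0=\rho_\infty(0)$.

We next improve the decay of the Weyl tensor $C$. By (7), $\mathrm{Ric}-3g=O_*(x^p)$. The Bianchi identity then gives $\nabla_aC^a{}_{bcd}=O_*(x^p)$. We use the standard conformal identity

$$\bar\nabla_a(x^{-1}C^a{}_{bcd})=x^{-1}\nabla_aC^a{}_{bcd}.$$

The components $Z$ of $x^{-1}C^a{}_{bcd}$ in the frame $\bar e_a$ are $x^{-3}$ times the physical components of $C$. Hence

$$\bar e_0(Z_{0bcd})=\sum_i\bar e_i(Z_{ibcd})+O_*(x^{\delta-1})\,Z+O_*(x^{p-4}).$$

The components $Z_{0bcd}$ determine all the others through constant linear relations. So if $C=O_*(x^s)$, then

$$\partial_xZ=O_*\big(x^{\min(s+\delta,\,p)-4}\big).$$

Integration from a fixed value of $x$ gives $C=O_*(x^{s'})$ for every $s'<3$ with $s'\le\min(s+\delta,p)$. We start from $s=0$ and repeat this step finitely many times. Since $p<6$, we reach

$$C=O_*(x^s)\quad\text{for some } s \text{ with } p/2<s\le p.\tag{8}$$

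### 3.2 Past light cones

Let $\xi=e^{-\tau}$, and label the rays by their initial direction $n\in S^2$. We work in the range $0<\xi\le x\le x_1$, with $x_1$ small and fixed. For functions of $(\xi,x,n)$, the symbol $O_*$ refers to derivatives in $\xi\partial_\xi$, $x\partial_x$ and $\partial_n$.

We use two elementary facts.

* If $f=O_*(\xi^ix^{j-1})$ with $j>0$, then $\int_\xi^xf\,dx'=O_*(\xi^ix^j)$. Differentiating the lower limit only adds terms of size $\xi^{i+j}$.
* Suppose $dY/dx=x^{\delta-1}f(x,Y)$ and $Y(\xi)=Y_0(n)$. Suppose also that $f$ and its derivatives in $x\partial_x$ and $Y$ are bounded near the initial values. Then $Y=Y_0+O_*(x^\delta)$. To see this, differentiate the integral equation. Each derivative obeys a linear equation with integrable kernel $O(x^{\delta-1})$ and, by induction, a source $O(x^\delta)$. Gronwall's inequality gives the bound.

Let $\bar k$ be the $\bar g$-affine tangent of a ray, with initial value $-\bar e_0+n^i\bar e_i$. Let $\bar E_1,\bar E_2$ be a $\bar g$-parallel screen basis. Since $\bar\Gamma=O_*(x^{\delta-1})$, the second fact applies to $y$ and to the frame components of these vectors. Therefore

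$$\bar k^a=(-1,n)+O_*(x^\delta),\qquad \bar E_A^a=O_*(1),\qquad y=(x-\xi)n+O_*(x^{1+\delta}).\tag{9}$$

The physical affine tangent with $g(k,u)=1$ at the vertex is $k=x^2\bar k/\xi$. Its physical frame components are $(x/\xi)\bar k^a$. The affine parameter $\lambda$ satisfies

$$\frac{d\lambda}{dx}=\frac{\chi\,\xi}{x^2},\qquad \chi=1+O_*(x^\delta),\qquad \lambda=1-\frac\xi x+O_*(x^\delta).\tag{10}$$

The vectors $x\bar E_A$ are $g$-parallel modulo $k$. In this basis the $2\times2$ Jacobi matrix obeys the optical equation [16]

$$\frac{d^2J}{d\lambda^2}=-\mathcal RJ,\qquad J(0)=0,\qquad \frac{dJ}{d\lambda}(0)=I,$$

and $d_A^2=\det J$. Here $\mathcal R$ is $\frac12\rho\,g(k,u)^2I$ plus a trace-free Weyl term.

Put $P=\xi\,dJ/d\lambda$ and $\mathcal M=\chi\xi^2\mathcal R/x^2$. Then

$$\frac{dJ}{dx}=\frac{\chi P}{x^2},\qquad \frac{dP}{dx}=-\mathcal MJ.$$

By (7)–(9),

$$\mathcal M=O_*(x^s),\qquad \operatorname{tr}\mathcal M=\rho_0x^p(1+O_*(x^\delta)).\tag{11}$$

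Write $J=\lambda I+E$ and $P=\xi I+F$, so that

$$E=\int_\xi^x\frac{\chi F}{x'^2}\,dx',\qquad F=-\int_\xi^x\mathcal M(\lambda I+E)\,dx'.$$

The resulting linear operator on $E$ has norm $O(x_1^s)$ in the supremum norm. Hence $E=O(x^s)$ and $F=O(x^{s+1})$. The differentiated equations contain the same operator and, inductively, sources of the same orders. Thus

$$E=O_*(x^s),\qquad F=O_*(x^{s+1}).\tag{12}$$

Let $\Theta_k=d\ln\det J/d\lambda$ be the expansion of the cone. For $\xi<x\le2\xi$ we have $dJ/d\lambda=I+O(\xi^s)$, so $J$ is invertible and $\Theta_k>0$. For $x\ge2\xi$ we have $\lambda\ge1/3$, so $J$ is invertible by (12). There are therefore no conjugate points in our range. The Raychaudhuri equation and $\rho>0$ make $\Theta_k$ strictly decreasing, so it has at most one zero on each ray.

The adjugate of a $2\times2$ matrix is linear in that matrix. Hence

$$\xi\,\Theta_k\det J=\operatorname{tr}(P\operatorname{adj}J)=\lambda\operatorname{tr}P+O_*(\xi x^s+x^{2s+1}).$$

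By (10)–(12),

$$\operatorname{tr}P=2\xi-\int_\xi^x\big[\lambda\operatorname{tr}\mathcal M+\operatorname{tr}(\mathcal ME)\big]dx'
=2\xi-\frac{\rho_0x^{p+1}}{p+1}+O_*(\xi x^p+x^{p+1+\delta}+x^{2s+1}).$$

Terms linear in the Weyl tensor appear only with a factor $\xi$. The quadratic terms are smaller than the matter term because $2s>p$. With $\eta=\min(\delta,2s-p)>0$, we obtain for $x\ge2\xi$

$$\frac{\xi\det J}{\lambda}\,\Theta_k=2\xi-\frac{\rho_0x^{p+1}}{p+1}+O_*\big((\xi+x^{p+1})x^\eta\big).\tag{13}$$

Define

$$X=\Big(\frac{2(p+1)\xi}{\rho_0}\Big)^{1/(p+1)},\qquad \rho_h(\tau)=\rho_0X^p,\qquad \varepsilon=\frac{\eta}{p+1}.\tag{14}$$

We write $f\simeq f_0$ if $f/f_0-1$ and all its derivatives in $\tau$ and $n$ are $O(e^{-\varepsilon\tau})$.

Put $x=Xz$ with $\frac12\le z\le2$. The right side of (13) becomes $2\xi\,[1-z^{p+1}+O_*(X^\eta)]$. By the implicit function theorem it has a zero that depends smoothly on $(\tau,n)$. Since $\xi/X=\rho_h/[2(p+1)]$ and $\eta\le p$, the horizon is located at

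$$x\simeq X,\qquad y=X\big(n+O_*(X^\eta)\big),\qquad\text{and there}\quad \det J\simeq1.\tag{15}$$

In particular $A\to4\pi$.

### 3.3 Area of the horizon

The error in (15) can be much larger than the area deficit. We therefore compute $dA/d\tau$ from an exact formula, which needs only relative accuracy.

Let $l$ be the second null normal of $\Sigma_\tau$, normalized by $g(l,u)=-1$, and let $\Theta_l$ be its expansion. Let $V$ be the velocity of the horizon point at fixed $n$. It is the sum of a multiple of $k$ and the Jacobi field $Y$ obtained by moving the vertex.

All rays in the family are null, so $g(Y,k)$ is constant along each ray. At the vertex it equals $g(u,k)=1$. The coefficient of $l$ in $V$ is therefore $1/g(l,k)$. Since $\Theta_k=0$, the first variation of area (compare [12]) is

$$\frac{dA}{d\tau}=\oint_{\Sigma_\tau}\frac{\Theta_l}{g(l,k)}\,dA.\tag{16}$$

Now rescale $(x,y)=X(\tilde x,\tilde y)$. By (H1) and (15), the metric and the surface differ by $O_*(X^\eta)$ from

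$$\tilde x^{-2}(-d\tilde x^2+d\tilde y^2)\qquad\text{and}\qquad\{\tilde x=1,\ |\tilde y|=1\},$$

respectively. So $\Sigma_\tau$ is an embedded spacelike sphere. On the limiting sphere, $l=e_0+n^ie_i$ and $\Theta_l=4$. Hence $\Theta_l\simeq4$ and, by (9), $g(l,k)\simeq2X/\xi$. Equation (16) becomes

$$\frac{dA}{d\tau}\simeq\frac{8\pi\xi}{X}=\frac{4\pi\rho_h}{p+1}.$$

We integrate from $\tau$ to infinity, using $\rho_h\propto e^{-p\tau/(p+1)}$, and average (7) over the surface (15). This proves the following.

**Theorem 1.** *Assume (4), (H1) and (H2). For large $\tau$, the horizon $\Sigma_\tau$ is a smooth embedded sphere, and*

$$1-r^2\simeq\frac{\rho_h}{p},\qquad\langle\rho\rangle\simeq\rho_h,\qquad \ell\equiv\langle\Lambda\rangle-3=\frac{b\,\rho_h}{1-b}+O_*(\rho_he^{-\varepsilon\tau}).\tag{17}$$

*The mean cosmic time of the horizon is $\langle t\rangle=\tau/(p+1)+\mathrm{const}+O_*(e^{-\varepsilon\tau})$.*

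The only trace of the inhomogeneity in these leading terms is the single number $\rho_0$. Equations (6) and (17) also give

$$\frac3{r^2}=\langle\rho+\Lambda\rangle+o(\rho_h),\qquad U\simeq\frac{4\pi}3r^3\langle\rho\rangle.\tag{18}$$

So the Friedmann equation holds on the horizon on average, with an error smaller than the matter density. The energy (6) agrees to leading order with density times volume.

## 4 GSL and entropy boundedness

### 4.1 For matter at the horizon temperature

Equation (6) reads $U=4\pi r(1-r^2)-\frac{4\pi}3r^3\ell$. Substituting it in (2) gives the exact identity

$$dS=-6\pi^2\,d\big[(1-r^2)^2\big]-\frac{8\pi^2}{3}\,r\,d(r^3\ell).\tag{19}$$

By (17), the first term is of order $\rho_h^2$. If $b\ne0$, the second term is of order $\rho_h$ and dominates. If $\Lambda$ is constant, the second term vanishes identically. In both cases $S$ has a finite limit $S_\infty$.

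The relation $\simeq$ controls all derivatives, and $\rho_h$ is a decreasing exponential in $\tau$. Up to a factor $\simeq1$, it is also a decreasing exponential in $\langle t\rangle$. We obtain our main result.

**Theorem 2.** *Assume (4), (H1) and (H2). Then $8\pi^2-S_h\simeq8\pi^2\rho_h/p$, and*

$$S_\infty-S\simeq\begin{cases}\dfrac{8\pi^2}{3}\,\dfrac{b}{1-b}\,\rho_h,& b\ne0,\\[2ex]\dfrac{2\pi^2}{3}\,\rho_h^2,&\Lambda\text{ constant}.\end{cases}\tag{20}$$

*For each integer $j\ge1$, the following hold at all sufficiently late times, with derivatives taken in either $\tau$ or $\langle t\rangle$.*

1. *$(-1)^{j+1}S_h^{(j)}>0$, for every $b$.*
2. *$(-1)^{j+1}S^{(j)}>0$ if $b>0$ or $\Lambda$ is constant.*
3. *$(-1)^{j+1}S^{(j)}<0$ if $b<0$.*

*In particular, for the model (5) with $|\beta|<1$, the GSL and the convexity condition hold at late times if and only if $\beta\ge0$.*

For $\beta<0$ both conditions fail for every observer satisfying (H1). The failure seen in (3) therefore cannot be repaired by inhomogeneity, shear or vorticity compatible with (H1).

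### 4.2 For other matter and horizon entropies

The sign restriction comes from giving the matter the horizon temperature. More generally, let $S_h=\Phi(A)$ with $\Phi$ smooth, keeping the field equations (4). Let $dS_m=dU/T_m$, with $T_m\simeq T_*$ for a constant $T_*>0$. Equations (17) and (18) give

$$S_\infty-S=\frac{4\pi}{3}\Big[\frac{\Phi'(4\pi)}{1-b}-\frac1{T_*}\Big]\rho_h+O_*(\rho_he^{-\varepsilon\tau}).\tag{21}$$

Both conditions hold at late times if $T_*\Phi'(4\pi)>1-b$. Both fail if the inequality is reversed.

In [5,7] the matter entropy is instead obtained by counting particles. For particles of mass $m$, each carrying a fixed entropy $\varsigma$, this gives $T_*=m/\varsigma$. With the area law $\Phi=2\pi A$, the criterion becomes

$$\frac m\varsigma>(1-b)\,T_{\rm dS},\qquad T_{\rm dS}=\frac1{2\pi}.$$

Ordinary dark matter particles satisfy it for either sign of $b$. Thus (21) also extends the late-time conclusion of those works, for the dark sector, to universes without symmetry.

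## 5 Phase space analysis

It remains to show that (H1) describes an open set of solutions with no imposed symmetry.

For $\beta=0$, Friedrich [17] proved that an open set of Einstein–$\Lambda$–dust data, containing FLRW data, has the following property. Smooth data in this set develop a smooth future conformal boundary, which the flow lines meet orthogonally. This gives (H1) with $\delta=1$.

For $\beta\ne0$, the model (5) is a perfect fluid with squared sound speed $-\beta$, together with a cosmological constant. Its future stability is known for $-1/3\le\beta<0$ [18,19]. For $\beta>0$ the system is not hyperbolic, so we work with analytic data. The argument below covers $-1/3<\beta<1$. It follows the Cauchy–Kovalevskaya method of [20], with a norm of the type used in [21].

On $[t_1,\infty)\times\mathbb T^3$, with $t_1>0$, write

$$g=-dt^2+e^{2t}\gamma,\qquad u=N\partial_t+xv^i\partial_i,\qquad N=\sqrt{1+\gamma(v,v)},\qquad\rho=x^pe^\psi .$$

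Let $I+\kappa$ be the second fundamental form with one index raised. Indices are moved with $\gamma$. The evolution equations are

$$\begin{aligned}
&\partial_t\gamma_{ij}=2\gamma_{k(i}\kappa^k{}_{j)},\\
&\partial_t\kappa^i{}_j+3\kappa^i{}_j+(\operatorname{tr}\kappa)\delta^i_j=-(\operatorname{tr}\kappa)\kappa^i{}_j-x^2R^i{}_j(\gamma)+\rho\big[v^iv_j+(\tfrac12+\alpha)\delta^i_j\big],\\
&N(\partial_tv_i+v_i)+\beta\theta v_i=x\big(\alpha\,\partial_i\psi-v^j\partial_jv_i+\tfrac12v^jv^k\partial_i\gamma_{jk}\big),\\
&N\partial_t\psi+xv^j\partial_j\psi=-(1-\beta)(\theta-3N),
\end{aligned}\tag{22}$$

where $\theta=\partial_tN+(3+\operatorname{tr}\kappa)N+x\operatorname{div}_\gamma v$.

For small $v$, the third equation can be solved for $\partial_tv$. It takes the form

$$\partial_tv+(1+3\beta)v=O(|v|^2+|v||\kappa|)+x\cdot(\text{terms linear in spatial derivatives}).$$

Choose $\delta>0$ with $2\delta\le\min(1,p)$ and $\delta\le1+3\beta$. In the variables $W=(\gamma,\partial\gamma,\psi,x^{-\delta}\kappa,x^{-\delta}v)$, the system becomes

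$$\partial_tW+\mathcal DW=x^\delta\big[f(t,W)+f^j(t,W)\,\partial_jW\big].\tag{23}$$

The constant matrix $\mathcal D$ is diagonalizable. Its eigenvalues are $0$, $3-\delta$, $6-\delta$ and $1+3\beta-\delta$, all nonnegative. Near the solution (1), the functions $f$ and $f^j$ are analytic in $W$, and they are bounded together with all their $t$-derivatives.

The solution (1) gives a bounded $\bar W(t)$. The difference $w=W-\bar W$ satisfies

$$\partial_tw+(\mathcal D-x^\delta B(t))w=x^\delta\big[q(t,w)+f^j(t,\bar W+w)\,\partial_jw\big],\tag{24}$$

with $B$ bounded and $q=O(w^2)$. The propagator of the left side is bounded, because $x^\delta$ is integrable in $t$.

In terms of Fourier coefficients, define

$$\|w\|=\sum_{m\in\mathbb Z^3}\sup_{t\ge t_1}e^{\sigma(t)|m|}|\hat w_m(t)|,\qquad\sigma(t)=\sigma_0\big(1+e^{-\delta(t-t_1)}\big).$$

This is a Banach algebra norm. Since $-\dot\sigma=\delta\sigma_0e^{\delta t_1}x^\delta$, we have

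$$\int_{t_1}^te^{-\delta t'}|m|\,e^{(\sigma(t)-\sigma(t'))|m|}\,dt'\le\frac{e^{-\delta t_1}}{\delta\sigma_0}.$$

It follows that the Duhamel integral of $x^\delta w_1\partial_jw_2$ has norm at most $c\,\sigma_0^{-1}\|w_1\|\|w_2\|$, with $c$ independent of $\sigma_0$.

On a small ball of radius $R$, the integral form of (24) therefore has Lipschitz constant at most $c'(R+\sigma_0^{-1})$. For large $\sigma_0$ and small $R$ it is a contraction. We obtain a global solution with

$$\|w\|\le c''\sum_me^{2\sigma_0|m|}|\hat w_m(t_1)|$$

whenever the right side is small enough.

We next check the constraints. The initial metric and second fundamental form may be perturbed freely. The constraints prescribe $\rho(N^2+\alpha)$ and $\rho Nv_i$, and these determine $\rho$ and $v$ analytically near the background.

The definition of the variable $\partial\gamma$ and the symmetry of $\kappa_{ij}$ persist, since their defects obey homogeneous linear ordinary differential equations. Let $\mathcal E_{\mu\nu}$ be the difference of the two sides of Einstein's equation. The evolution equations imply $\mathcal E_{ij}=\mathcal E_{00}g_{ij}$ and $\nabla^\mu\mathcal E_{\mu\nu}=0$. This is a homogeneous linear symmetric hyperbolic system for $(\mathcal E_{00},\mathcal E_{0i})$, so $\mathcal E=0$ throughout.

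Since $\sigma\ge\sigma_0$, all spatial derivatives of $W$ are bounded. Equation (23) then bounds all time derivatives. Thus

$$\kappa=O_*(x^\delta),\qquad v=O_*(x^\delta),\qquad\gamma=\gamma_\infty+O_*(x^\delta).$$

Labelling the flow lines by their end points changes $y$ by $O_*(x^{1+\delta})$. Passing to their proper time changes $t$ by $O_*(x^\delta)$. In these coordinates (H1) holds for every observer, and (H2) holds by (5).

Finally, let $\beta\ge0$. Fix $\tau_1$ such that the background horizon $\Sigma_{\tau_1}$ lies in $t>t_1$. The bounds used in Section 3 are uniform over all observers and all small data. So there is one time $\tau_*$ after which $dS/d\tau>0$ for all of them.

On $[\tau_1,\tau_*]$ the horizon is a simple zero of $\Theta_k$, by the Raychaudhuri equation. Hence $dS/d\tau$ depends continuously on the data and the observer there. It is strictly positive for the background, by (3). By compactness it stays positive for small data. We have proved the following.

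**Theorem 3.** *Let $-1/3<\beta<1$ and $t_1>0$. There is $\sigma_0>0$ with the following property. Take any real perturbation of the FLRW metric and second fundamental form on $\{t_1\}\times\mathbb T^3$ that is holomorphic and sufficiently small in a complex strip of width $3\sigma_0$.*

1. *It determines a future-global solution of (4) and (5), and Theorems 1 and 2 hold for every comoving observer.*
2. *If $\beta\ge0$ and $\tau_1$ is as above, then for sufficiently small data every such observer finds $dS/d\tau>0$ for all $\tau\ge\tau_1$.*

The time $t_1$ is arbitrary, so the evolution may begin deep in the decelerated matter era.

## 6 Conclusions

We have extended the thermodynamic analysis of $\Lambda=\Lambda_0+3\beta H^2$ from the flat FLRW metric to asymptotically de Sitter universes without symmetry. The horizon entropy is eventually increasing and concave for every comoving observer. Its deficit decays like $e^{-p\tau/(p+1)}$, with $p=3(1-\beta)$, however slow the exponential decay of the metric perturbations may be.

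With the matter at the horizon temperature, the total entropy behaves like that of an ordinary macroscopic system exactly when $\beta\ge0$. The negative best-fit value of [4] is therefore incompatible with the entropy prescription used there. It remains admissible if the matter entropy is obtained by counting particles.

Theorems 1 and 2 require no smallness, but they assume the no-hair property (H1). We have proved that property for small analytic perturbations, and for $\beta=0$ it is known for an open set of smooth data. We make no claim about the GSL at intermediate times for large perturbations.
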